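\documentclass[12pt, leqno]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\ring}{\mathcal R}
\newcommand{\cone}{\mathfrak C}
\newcommand{\lin}{\mathfrak L}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
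\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\QM}{QM}
\DeclareMathOperator{\PO}{PO}

\title{Polynomial solutions to a system of linear inequalities:\\
decidability in one variable and undecidability in two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A$ be a matrix and $f$ a vector of polynomials in $n$ variables. We ask whether the system
\[
A(x)F(x)\leq f(x)\quad\text{for all }x\in\R^n
\]
has a polynomial solution $F$. For equations this is submodule membership, which is decidable. We show that for inequalities it is decidable when $n=1$ and undecidable for every $n\geq2$, even for one fixed matrix and for forcings known to admit Nash solutions. The construction also shows that membership in a finitely generated quadratic module or preordering of $\R[x,y,z]$ is undecidable. Finally, we answer a question of Jiang and Luli: for a univariate polynomial matrix, the cone of admissible polynomial forcings is finitely generated on every bounded regular interval, and this can fail on any unbounded interval.
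\end{abstract}

\section{Introduction}

Let $n,M,N$ be positive integers and let $A=(A_{ij})$ be an $N\times M$ matrix of polynomials on $\R^n$. Given a polynomial vector $f=(f_1,\ldots,f_N)$, called the \emph{forcing}, we look for $F=(F_1,\ldots,F_M)$ such that
\begin{equation}\label{eq:system}
\sum_{j=1}^M A_{ij}(x)F_j(x)\leq f_i(x)
\quad\text{for all $x\in\R^n$ and $i=1,\ldots,N$.}
\end{equation}
This paper determines when one can decide whether \eqref{eq:system} has a \emph{polynomial} solution. Such an algorithm exists if and only if $n=1$.

\medskip

A small example shows what separates polynomial solutions from smooth ones. Consider
\begin{equation}\label{eq:first example}
0\leq F(x)\leq 1,\qquad 1-(x-1)^2\leq F(x)\leq (x+1)^2\qquad(x\in\R).
\end{equation}
The function $(x+1)^2/(2x^2+2)$ is a solution, and it is Nash, that is, $C^\infty$ and semialgebraic. There is no polynomial solution: the first pair of inequalities would make it constant, while the second pair then forces $F(-1)=0$ and $F(1)=1$. Thus an inequality can restrict the variables on which a polynomial depends. Linear equations over the polynomial ring have no such effect.

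For \emph{equations} $AF=f$, both the algebraic and the smooth problem have effective answers. Polynomial solvability is membership in a submodule, decidable since the work of Hermann~\cite{Hermann}. Continuous solvability was treated by Fefferman and Koll\'ar~\cite{FK}. For each $m$, Fefferman and Luli~\cite{FL1,FL2} described $C^m$ solvability by finitely many linear differential equations on $f$, and they computed generators for the module of polynomial forcings that admit a $C^m$ solution.

The search for a parallel theory of \emph{inequalities} was taken up by Luli and O'Neill~\cite{LO}, who showed that linear differential criteria do not suffice for $n\geq2$. For $n=1$, Jiang and Luli found a criterion for smooth forcings when $m\leq2$~\cite{JLa}, and the following one for all $m$.

\begin{theorem}[Jiang--Luli~\cite{JLb}]\label{thm:JL}
Let $A$ be a matrix of univariate semialgebraic functions and let $m\geq0$. There is a finite semialgebraic partition of $\R$, and on each cell a Boolean formula in the signs of finitely many linear differential expressions, with the following property. A Nash forcing $f$ admits a $C^m$ solution if and only if it satisfies these formulas at every point. In that case it admits a semialgebraic $C^m$ solution.
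\end{theorem}

Their paper ends with the algebraic side of the problem. It asks whether the admissible polynomial forcings of a polynomial matrix are finitely generated, and it points out that the solutions constructed there need not be polynomials~\cite[Question~5.4 and Remark~5.5]{JLb}. These two matters are our starting point.

We briefly recall what is known about neighboring problems. Strict inequalities on a compact set have a polynomial solution as soon as they are solvable at each point; see Bliman~\cite{Bliman}. Nonlinear equations over $\R[x]$ are undecidable by Denef~\cite{Denef}, and linear equations over the semiring $\N[x]$ are undecidable by Narendran~\cite{Narendran}. In~\eqref{eq:system}, by contrast, the unknowns enter linearly, their coefficients are arbitrary real numbers, and the order is pointwise. The membership problem for finitely generated quadratic modules, which is the sum-of-squares counterpart of ideal membership, was solved in one variable by Augustin~\cite{Augustin}. Undecidability of positivity is known in a noncommutative setting~\cite{MSZ}. We know of no earlier undecidability result for~\eqref{eq:system} or for commutative quadratic modules.

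\subsection{Main results}

We write $\N=\set{0,1,2,\ldots}$. Inequalities between vectors are understood componentwise, and polynomial solutions may have arbitrary real coefficients.

\begin{theorem}\label{thm:plane}
Let $\Omega\subseteq\N$ be recursively enumerable. There exist a matrix $A$ over $\Z[x,y]$ and integer vectors $f^0,f^1$ such that the following hold for the systems
\begin{equation}\label{eq:family}
A(x,y)F(x,y)\leq f^0+x^{3\cdot2^s}f^1\quad\text{on }\R^2,\qquad s\in\N.
\end{equation}
\begin{enumerate}[(A)]
\item For every $s$, there is a solution whose components are rational functions with nowhere vanishing denominators. In particular, there is a Nash solution.
\item There is a polynomial solution if and only if $s\in\Omega$.
\end{enumerate}
Consequently, polynomial solvability of~\eqref{eq:system} is undecidable for every $n\geq2$.
\end{theorem}

The number of variables cannot be lowered.

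\begin{theorem}\label{thm:line}
There is an algorithm which, given $A\in\Q[x]^{N\times M}$ and $f\in\Q[x]^N$, decides whether some $F\in\R[x]^M$ satisfies $AF\leq f$ on $\R$.
\end{theorem}

Next we replace nonnegative slack variables by sums of squares. Given real polynomials $G_1,\ldots,G_p$, we use two objects; see~\cite{Marshall} for background.
\begin{itemize}
\item The \emph{quadratic module} $\QM(G)$ consists of the polynomials $\sigma_0+\sum_i\sigma_iG_i$, where all $\sigma_i$ are sums of squares.
\item The \emph{preordering} $\PO(G)$ is the quadratic module generated by all products of the $G_i$.
\end{itemize}

\begin{theorem}\label{thm:QM}
Let $\Omega\subseteq\N$ be recursively enumerable. There exist $G_1,\ldots,G_p,\Psi_0,\Psi_1\in\Z[x,y,z]$ such that the $G_i$ are simultaneously positive on a nonempty open set and, with $\psi_s:=\Psi_0+x^{3\cdot2^s}\Psi_1$,
\[
s\in\Omega\quad\Longleftrightarrow\quad\psi_s\in\QM(G)\quad\Longleftrightarrow\quad\psi_s\in\PO(G).
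\]
Consequently, there are a finitely generated quadratic module and a finitely generated preordering of $\R[x,y,z]$ in which membership of integer polynomials is undecidable.
\end{theorem}

It follows that one cannot decide whether a polynomial is a sum of squares modulo an ideal, nor whether Lasserre's hierarchy converges in finitely many steps. See Remark~\ref{rem:sos}. The sets involved are not compact, and we do not settle the compact case.

\medskip

Our last result concerns $C^m$ solutions. Let $A$ be a univariate polynomial matrix. Following~\cite{JLb}, an open interval $I$ is \emph{regular} for $A$ if every coefficient arising in the Fourier--Motzkin elimination is smooth and has constant sign on $I$. Let $\ring_+(I)$ be the semiring of polynomials that are nonnegative on $I$, and put
\[
\cone:=\set{f\in\R[x]^N: AF\leq f\text{ on $I$ for some }F\in C^m(I,\R^M)},
\qquad \lin:=\cone\cap(-\cone).
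\]
Question~5.4(B) of~\cite{JLb} asks whether $\cone/\lin$ is a finitely generated semimodule over $\ring_+(I)$.

\begin{theorem}\label{thm:generation}
Let $m\geq0$.
\begin{enumerate}[(A)]
\item If $A$ is a polynomial matrix and $I$ is a bounded regular interval, then $\cone$, and hence $\cone/\lin$, is finitely generated over $\ring_+(I)$.
\item If $I$ is any unbounded open interval and $A=(1,1,-1,-1)^\top$, then $\cone/\lin$ is not finitely generated over $\ring_+(I)$.
\end{enumerate}
\end{theorem}

The generators in (A) can be computed; see Remark~\ref{rem:effective}.

\subsection{Structure of the paper}

Section~\ref{sect:tools} contains the two ingredients of the negative results. The halting problem is expressed by one linear equation for univariate polynomials, in which the substitutions $x\mapsto x^b$ occur. Separately, a polynomial that is bounded on a horizontal strip is a function of $y$ alone, and one that is bounded on a vertical strip is a function of $x$ alone.

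In Section~\ref{sect:plane} we combine them. Equating a function of $y$ with a function of $x$ along the curve $y=x^b$ performs the substitution, and this yields Theorem~\ref{thm:plane}. In Section~\ref{sect:sos} we turn the system into a single identity by placing its rows on different surfaces in $\R^3$, which proves Theorem~\ref{thm:QM}.

Section~\ref{sect:line} proves Theorem~\ref{thm:line}. We split the rows into those whose slack has bounded degree and those whose slack can be increased freely at infinity. For the latter, only local conditions remain. Section~\ref{sect:generators} proves Theorem~\ref{thm:generation} and closes with an example and two open problems.

\section{Iterations and strips}\label{sect:tools}

\subsection{Halting as a linear functional equation}

The \emph{orbit} of $r\in\N$ under a partial map $T$ is the sequence $r,T(r),T(T(r)),\ldots$. It \emph{halts} if it reaches a number at which $T$ is undefined. The next lemma is Conway's coding of register machines~\cite{Conway}. We recall the proof in order to fix its form.

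\begin{lemma}\label{lem:Conway}
Let $\Omega\subseteq\N$ be recursively enumerable. There exist an integer $q\geq2$, a set $\cJ\subseteq\set{1,\ldots,q-1}$, and positive integers $b_j,c_j$ for $j\in\cJ$, such that the partial map
\[
T(qk+j):=b_jk+c_j\qquad(k\in\N,\ j\in\cJ)
\]
has the following property: the orbit of $3\cdot2^s$ halts if and only if $s\in\Omega$.
\end{lemma}

\begin{proof}
There is a register machine which, started with $s$ in its first register and $0$ in the others, halts exactly when $s\in\Omega$~\cite[Chapter~11]{Minsky}. Each instruction either increments a register, or tests a register and decrements it if it is nonzero, and then passes to a prescribed state. We may assume that there are at least two states.

Assign distinct primes to the registers and the states, giving $2$ to the first register and $3$ to the initial state. Let $q$ be the product of these primes. The code of a configuration is the prime of its state, multiplied by each register prime raised to the content of that register.

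Let $\cJ$ consist of the $j\in\set{0,\ldots,q-1}$ that are divisible by exactly one state prime, that state being nonhalting. Then $0\notin\cJ$. The residue $j\in\cJ$ of a code determines the current instruction and the outcome of its test. One step therefore multiplies the code by a positive rational $\lambda_j$ whose denominator divides both $j$ and $q$. Take $b_j=\lambda_jq$ and $c_j=\lambda_jj$.
\end{proof}

Fix these data. For $r\in\N$, consider the following equation in $P_0,\ldots,P_{q-1}\in\R[x]$:
\begin{equation}\label{eq:Mahler}
\sum_{j=0}^{q-1}x^jP_j(x^q)-\sum_{j\in\cJ}x^{c_j}P_j(x^{b_j})=x^r .
\end{equation}
Functional equations of this kind were attached to the $3k+1$ map by Berg and Meinardus~\cite{BM}.

\begin{proposition}\label{prop:Mahler}
The following are true.
\begin{enumerate}[(A)]
\item If the orbit of $r$ halts, then~\eqref{eq:Mahler} has a solution with all coefficients in $\set{0,1}$.
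\item If~\eqref{eq:Mahler} has a solution in $\R[x]$, then the orbit of $r$ halts.
\end{enumerate}
\end{proposition}

\begin{proof}
Define a linear map $T_*$ on $\R[x]$ by $T_*x^k=x^{T(k)}$ if $T(k)$ is defined, and $T_*x^k=0$ otherwise. Every polynomial is uniquely of the form $P(x)=\sum_jx^jP_j(x^q)$, and in this notation~\eqref{eq:Mahler} reads
\begin{equation}\label{eq:flow}
P-T_*P=x^r.
\end{equation}
A halting orbit $r_0,\ldots,r_l$ has no repetitions, and $P=\sum_ix^{r_i}$ satisfies~\eqref{eq:flow}. This proves (A).

For (B), define a linear functional $\chi$ on $\R[x]$ by $\chi(x^k)=0$ if the orbit of $k$ halts, and $\chi(x^k)=1$ otherwise. Then $\chi\circ T_*=\chi$. Applying $\chi$ to~\eqref{eq:flow} gives $\chi(x^r)=0$.
\end{proof}

We number the $L:=q+\#\cJ$ terms of~\eqref{eq:Mahler} and rewrite it as
\begin{equation}\label{eq:Mahler short}
\sum_{\nu=1}^La_\nu(x)P_{j(\nu)}(x^{\beta_\nu})=x^r,
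\qquad a_\nu\in\Z[x],\quad\beta_\nu\geq1.
\end{equation}
The first term is $P_0(x^q)$. Since $0\notin\cJ$, no other term has $j(\nu)=0$.

\subsection{Polynomials bounded on a strip}

Part (A) of the next lemma is a standard observation about rings of bounded polynomials; compare~\cite{PS}. Part (B) lets us express boundedness on a strip by inequalities that hold on the whole plane.

\begin{lemma}\label{lem:strip}
The following statements hold, and so do those with $x$ and $y$ exchanged.
\begin{enumerate}[(A)]
\item If $W\in\R[x,y]$ is bounded on $\set{\abs y\leq\frac12}$, then $W\in\R[y]$.
\item Let $W:\R^2\to\R$ satisfy $\abs W\leq\frac52$ on $\set{\abs y\leq\frac35}$ and $\abs W\leq C(1+\abs y)^C$ on $\R^2$, for some $C$. Then for all large $k$,
\begin{equation}\label{eq:strip}
\abs W+(1-4y^2)(2y)^{2k}\leq3\quad\text{on }\R^2.
\end{equation}
\end{enumerate}
The hypotheses of (B) hold for every $W\in\R[y]$ with coefficients in $\set{0,1}$.
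\end{lemma}

\begin{proof}
In (A), the polynomial $W(\cdot,y)$ is constant for each $\abs y\leq\frac12$. The coefficient of each positive power of $x$ thus vanishes on an interval, hence identically.

For (B), let $k\geq1$. The second term in~\eqref{eq:strip} is at most $\frac14$ for $\abs y\leq\frac12$, and it is nonpositive elsewhere. This settles the range $\abs y\leq\frac35$. For $\abs y\geq\frac35$ we have $4y^2-1\geq\frac{11}{25}$ and $\abs{2y}\geq\frac65$, so $(4y^2-1)(2y)^{2k}\geq C(1+\abs y)^C$ once $k$ is large.

The last assertion follows from $\sum_{i\geq0}(3/5)^i=5/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:plane}}\label{sect:plane}

We first write down the system. Let $\cW$ be the list of unknowns $U_0,\ldots,U_{q-1},V_1,\ldots,V_L$. For $W\in\cW$, put
\[
t_W:=\begin{cases}y&\text{if $W$ is one of the $U_j$,}\\ x&\text{if $W$ is one of the $V_\nu$,}\end{cases}
\qquad\qquad g_W:=1-4t_W^2 .
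\]
We add unknowns $S_W$ for $W\in\cW$ and $H_1,\ldots,H_L$. With $r=3\cdot2^s$, we impose on $\R^2$ the conditions
\begin{align}
&S_W\geq0,\qquad \pm W+g_WS_W\leq3&&(W\in\cW),\label{eq:P1}\\
&V_\nu-U_{j(\nu)}=(y-x^{\beta_\nu})H_\nu&&(1\leq\nu\leq L),\label{eq:P2}\\
&\sum_{\nu=1}^La_\nu(x)V_\nu=x^r.\label{eq:P3}
\end{align}
Writing each equation as two inequalities, we obtain a system of the form~\eqref{eq:family}.

\begin{proof}[Proof of (B), necessity]
Suppose there is a polynomial solution. By~\eqref{eq:P1}, we have $\abs W\leq3$ on the strip $\abs{t_W}\leq\frac12$. Lemma~\ref{lem:strip}(A) gives $U_j=P_j(y)$ for some univariate polynomials $P_j$, and $V_\nu\in\R[x]$. Setting $y=x^{\beta_\nu}$ in~\eqref{eq:P2}, we find $V_\nu=P_{j(\nu)}(x^{\beta_\nu})$. Hence~\eqref{eq:P3} is equation~\eqref{eq:Mahler short}. By Proposition~\ref{prop:Mahler}(B) and Lemma~\ref{lem:Conway}, $s\in\Omega$.
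\end{proof}

\begin{proof}[Proof of (B), sufficiency]
Let $s\in\Omega$, and take the $P_j$ from Proposition~\ref{prop:Mahler}(A). Define
\begin{equation}\label{eq:solution}
U_j:=P_j(y),\quad V_\nu:=P_{j(\nu)}(x^{\beta_\nu}),\quad
H_\nu:=\frac{V_\nu-U_{j(\nu)}}{y-x^{\beta_\nu}},\quad S_W:=(2t_W)^{2k}.
\end{equation}
These are polynomials, and they satisfy~\eqref{eq:P2} and~\eqref{eq:P3}. Each $W\in\cW$ is a polynomial in $t_W$ with coefficients in $\set{0,1}$. By Lemma~\ref{lem:strip}(B), condition~\eqref{eq:P1} holds for large $k$.
\end{proof}

\begin{proof}[Proof of (A)]
For arbitrary $s$, put
\[
V_1:=x^r,\qquad U_0:=\frac{x^r}{\bigl(1+9(y-x^q)^2\bigr)^r},\qquad H_1:=\frac{V_1-U_0}{y-x^q},
\]
and let all other $U_j,V_\nu,H_\nu$ be zero. The factor $y-x^q$ cancels in $H_1$, so no denominator vanishes. Conditions~\eqref{eq:P2} and~\eqref{eq:P3} hold, because only $\nu=1$ has $j(\nu)=0$.

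It remains to check the hypotheses of Lemma~\ref{lem:strip}(B) for $U_0$, since we can then take $S_W=(2t_W)^{2k}$ again.
\begin{itemize}
\item If $\abs x\leq1$, then $\abs{U_0}\leq1$.
\item If $\abs x>1$ and $\abs y\leq\frac35\abs x^q$, then $3\abs{y-x^q}\geq\abs x$, and again $\abs{U_0}\leq1$.
\item If $\abs x>1$ and $\abs y>\frac35\abs x^q$, then $\abs y>\frac35$ and $\abs{U_0}\leq(\frac53\abs y)^r$.
\end{itemize}
This proves (A).
\end{proof}

For the last assertion of the theorem, take $\Omega$ nonrecursive. Extra variables do not affect the solvability of~\eqref{eq:family}, since they can be set to zero in a solution.

\begin{remark}\label{rem:degree}
For nonrecursive $\Omega$, no computable function of $s$ bounds the least degree of a solution, since solvability in a given degree is decidable by Tarski's theorem~\cite{BPR}. Also, introducing the products of the unknowns with monomials as new unknowns, we may arrange that $A=A_0+xA_1+yA_2$ with integer matrices $A_0,A_1,A_2$.
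\end{remark}

\section{Sums of squares}\label{sect:sos}

In this section we prove Theorem~\ref{thm:QM}. We keep the notation of Section~\ref{sect:plane}.

\subsection{A system of identities in two variables}

We introduce unknown sums of squares $\sigma_W^+,\sigma_W^-,\sigma_W^0$ for $W\in\cW$, and $\sigma_\nu^+,\sigma_\nu^-$ for $1\leq\nu\leq L$. Let $p_0$ be the number of these unknowns and let $\Sigma$ be their sum. Write $[W]:=\sigma_W^+-\sigma_W^-$. With two more unknowns $\sigma',\sigma''$, consider the equations
\begin{align}
&\sigma_W^++\sigma_W^-+2g_W\sigma_W^0=6&&(W\in\cW),\label{eq:S1}\\
&[V_\nu]-[U_{j(\nu)}]-(y-x^{\beta_\nu})(\sigma_\nu^+-\sigma_\nu^-)=0&&(1\leq\nu\leq L),\label{eq:S2}\\
&\sum_{\nu=1}^La_\nu(x)[V_\nu]=2x^r,\label{eq:S3}\\
&\Sigma+\sigma'+(1-16x^2-16y^2)\sigma''=6p_0+1.\label{eq:S0}
\end{align}
The only purpose of~\eqref{eq:S0} is to make the generators positive on an open set.

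\begin{lemma}\label{lem:sos solution}
If $s\in\Omega$ and $r=3\cdot2^s$, then~\eqref{eq:S1}--\eqref{eq:S0} can be solved by sums of squares in $\R[x,y]$.
\end{lemma}

\begin{proof}
Starting from the solution~\eqref{eq:solution}, put
\[
\sigma_W^0:=S_W,\qquad\sigma_W^\pm:=3\pm W-g_WS_W,\qquad\sigma_\nu^\pm:=\tfrac12(H_\nu\pm1)^2 .
\]
By~\eqref{eq:P1}, the $\sigma_W^\pm$ are nonnegative. They are polynomials in the single variable $t_W$, so they are sums of squares. We have $[W]=2W$ and $\sigma_\nu^+-\sigma_\nu^-=2H_\nu$, and~\eqref{eq:S1}--\eqref{eq:S3} follow.

On the disc $16x^2+16y^2\leq1$ we have $\sigma_W^0\leq1$, and~\eqref{eq:S1} gives $\sigma_W^\pm\leq6$. By the mean value theorem,
\[
\abs{H_\nu}\leq\max_{\abs t\leq1/4}\abs{P_{j(\nu)}'(t)}\leq\tfrac{16}9,
\]
so $\sigma_\nu^\pm\leq6$ there as well. Thus $6p_0+1-\Sigma$ is positive on the disc. By Schm\"udgen's theorem~\cite{Schmudgen}, a polynomial that is positive on a compact set $\set{g\geq0}$ has the form $\sigma'+g\sigma''$ with sums of squares $\sigma',\sigma''$. This gives~\eqref{eq:S0}.
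\end{proof}

\subsection{One identity in three variables}

Rename the unknowns $\sigma_1,\ldots,\sigma_p$, where $p=p_0+2$, and list the equations as
\begin{equation}\label{eq:rows}
\sum_{i=1}^pg_{\rho i}\,\sigma_i=\phi_\rho,\qquad\rho=0,\ldots,R,
\end{equation}
with~\eqref{eq:S0} as the row $\rho=0$. Define
\[
w:=y\prod_{\nu=1}^L(y-x^{\beta_\nu}),\qquad
\Phi:=\prod_{\rho=0}^R(z-\rho w),\qquad
\Lambda_\rho:=\frac{\Phi}{z-\rho w}.
\]
The surfaces $z=\rho w$ are distinct, but they all contain the curves on which we need to compare the rows. The generators and the target are
\[
G_i:=\Phi\sum_{\rho=0}^Rg_{\rho i}\Lambda_\rho,\qquad
\psi_s:=\Phi\sum_{\rho=0}^R\phi_\rho\Lambda_\rho .
\]
Only the right-hand side of~\eqref{eq:S3} depends on $s$, so $\psi_s$ has the required form.

\begin{proof}[Proof of Theorem~\ref{thm:QM}]
Fix $(x,y)$ with $16x^2+16y^2<1$ and $w(x,y)\neq0$. Then $g_{0i}>0$ for all $i$, and $\Lambda_0\neq0$ at $z=0$. Since $\Phi=z\Lambda_0$ and $z$ divides $\Lambda_\rho$ for $\rho\geq1$,
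\[
G_i=z\Lambda_0\bigl(g_{0i}\Lambda_0+O(z)\bigr)>0\quad\text{for small }z>0 .
\]
So the $G_i$ are simultaneously positive on a nonempty open set.

If $s\in\Omega$, Lemma~\ref{lem:sos solution} gives $\psi_s=\sum_i\sigma_iG_i\in\QM(G)$. Clearly $\QM(G)\subseteq\PO(G)$.

Now suppose $\psi_s\in\PO(G)$. A product of two or more generators is divisible by $\Phi^2$. Hence there are sums of squares $\tau_0,\ldots,\tau_p\in\R[x,y,z]$ with
\begin{equation}\label{eq:certificate}
\psi_s\equiv\tau_0+\sum_{i=1}^p\tau_iG_i\pmod{\Phi^2}.
\end{equation}
It follows that $\tau_0$ vanishes on every surface $z=\rho w$. So does each polynomial whose square occurs in $\tau_0$. Such a polynomial is divisible by each of the distinct primes $z-\rho w$, hence by $\Phi$. Therefore $\Phi^2$ divides $\tau_0$.

Divide~\eqref{eq:certificate} by $\Phi$ and substitute $z=\rho w$. Then $\Phi$ and all $\Lambda_{\rho'}$ with $\rho'\neq\rho$ vanish, while $\Lambda_\rho$ becomes a nonzero multiple of $w^R$. We obtain
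\begin{equation}\label{eq:sheets}
\sum_{i=1}^pg_{\rho i}(x,y)\,\tau_i(x,y,\rho w)=\phi_\rho(x,y)\qquad(\rho=0,\ldots,R).
\end{equation}
Thus each row is solved, but possibly by a different tuple of sums of squares.

For $W\in\cW$, let $\tau_W^\pm$ be the multipliers that correspond to $\sigma_W^\pm$, and let $\rho(W)$ be the index of the row~\eqref{eq:S1} for $W$. Define
\[
\widetilde W(x,y):=\tfrac12(\tau_W^+-\tau_W^-)\bigl(x,y,\rho(W)w\bigr).
\]
By row $\rho(W)$ of~\eqref{eq:sheets}, we have $\lvert\widetilde W\rvert\leq3$ on the strip $\abs{t_W}\leq\frac12$. Lemma~\ref{lem:strip}(A) shows that $\widetilde U_j=P_j(y)$ for some polynomials $P_j$, and that $\widetilde V_\nu\in\R[x]$.

On the set $\set{w=0}$, the values $\tau_i(x,y,\rho w)$ do not depend on $\rho$. Restricting the row~\eqref{eq:S2} to the curve $y=x^{\beta_\nu}$ therefore gives $\widetilde V_\nu(x)=P_{j(\nu)}(x^{\beta_\nu})$. Restricting the row~\eqref{eq:S3} to the line $y=0$ gives $\sum_\nu a_\nu\widetilde V_\nu=x^r$. So the $P_j$ solve~\eqref{eq:Mahler short}, and $s\in\Omega$ by Proposition~\ref{prop:Mahler}(B) and Lemma~\ref{lem:Conway}.
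\end{proof}

\begin{remark}\label{rem:sos}
Take $\Omega$ nonrecursive. We record two consequences.
\begin{enumerate}[(A)]
\item Adjoin variables $u_i$ subject to $u_i^2=G_i$. The resulting ring is free over $\R[x,y,z]$ on the monomials $u^\epsilon$, $\epsilon\in\set{0,1}^p$, and the coefficient of $1$ in $(\sum_\epsilon h_\epsilon u^\epsilon)^2$ is $\sum_\epsilon h_\epsilon^2G^\epsilon$. So $\psi_s$ is a sum of squares in this ring exactly when $\psi_s\in\PO(G)$. Being a sum of squares modulo a fixed ideal can therefore be undecidable.

\item Let $\mathcal K=\set{G_1\geq0,\ldots,G_p\geq0}$, and let $\QM_d$ be the part of $\QM(G)$ obtained from terms of degree at most $d$. Lasserre's relaxation~\cite{Lasserre} of $\inf_{\mathcal K}\psi$ is $\sup\set{c:\psi-c\in\QM_d}$. The cone $\QM_d$ is closed, because a bound on $\sigma_0+\sum\sigma_iG_i$ on a closed ball where all $G_i>0$ bounds every $\sigma_i$. The set of $s$ with $\psi_s\geq0$ on $\mathcal K$ is decidable and contains $\Omega$. For such $s$ the infimum is $0$, attained on $\set{\Phi=0}$. Some relaxation then has the value $0$ if and only if $\psi_s\in\QM(G)$. Finite convergence of the hierarchy on $\mathcal K$ is thus undecidable.
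\end{enumerate}
\end{remark}

\section{The univariate problem}\label{sect:line}

In this section we prove Theorem~\ref{thm:line}. For a set $Z$ of row indices, $B_Z$ denotes the corresponding rows of a matrix or vector $B$. The degree of a rational function is the degree of its numerator minus that of its denominator, and $\deg0=-\infty$.

\subsection{Local solutions of bounded degree}

\begin{definition}
A vector of power series in $\R[[t]]$ is \emph{definite} if each entry is nonzero, has even order, and has a positive leading coefficient.
\end{definition}

For convergent series, this says that all entries are positive for small $t\neq0$.

\begin{lemma}\label{lem:witness}
Let $B\in\R[t]^{N\times M}$ and $g\in\R[t]^N$ have entries of degree at most $d$. Put $\gamma=(M+1)d$ and $m_0=(N+1)(\gamma+2)$. If $g-Bu$ is definite for some $u\in\R[[t]]^M$, then it is definite for some polynomial vector $u$ of degree less than $m_0$.
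\end{lemma}

\begin{proof}
Among the $u$ for which $\sigma:=g-Bu$ is definite, choose one that minimizes $\sum_i\ord\sigma_i$. It suffices to show that $\ord\sigma_i<m_0$ for all $i$, since we may then discard the terms of $u$ of degree at least $m_0$.

Suppose not. The interval $[0,m_0)$ is a union of $N+1$ disjoint intervals $[e-\gamma-2,e)$, and one of them contains none of the $N$ orders. Fix that $e$. The set $Z:=\set{i:\ord\sigma_i\geq e}$ is nonempty.

Let $l$ be the rank of $B_Z$. Each minor of size $l+1$ of $(B_Z\mid\sigma_Z)$ that involves the last column has order at least $e>\gamma$. It equals the corresponding minor of $(B_Z\mid g_Z)$, which is a polynomial of degree at most $\gamma$. So it is zero, and $\sigma_Z$ lies in the column space of $B_Z$ over $\R((t))$. A nonzero minor of $B_Z$ has order at most $\gamma$. Cramer's rule therefore gives $v$ with
\[
B_Zv=\sigma_Z,\qquad\ord v\geq e-\gamma\geq2 .
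\]
Replace $u$ by the power series $u+v-t^{-2}v$. For $i\in Z$, the entry $\sigma_i$ becomes $t^{-2}\sigma_i$. For $i\notin Z$, it changes by terms of order at least $e-\gamma-2>\ord\sigma_i$, so it keeps its leading term. This contradicts minimality.
\end{proof}

\subsection{Gluing local solutions}

The next lemma is the usual approximation argument for strict inequalities, adapted to allow isolated zeros of the slack.

\begin{lemma}\label{lem:glue}
Let $B$ and $g$ be a polynomial matrix and a polynomial vector, and let $X$ be a compact interval of positive length. Suppose that for each $a\in X$ there is an analytic germ $u_a$ at $a$ such that all entries of $g-Bu_a$ are positive at the points of $X\setminus\set a$ near $a$. Then there are a polynomial vector $u$ and a polynomial
\[
h=c\prod_{j=1}^l(x-a_j)^{2k},\qquad c>0,\quad a_j\in X,
\]
such that all entries of $g-Bu$ are at least $h$ on $X$.
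\end{lemma}

\begin{proof}
Each entry of $g-Bu_a$ vanishes to finite order at $a$. By compactness, there are distinct points $a_1,\ldots,a_l$, a smooth partition of unity $(\theta_j)$ near $X$, and constants $c'>0$ and $k$, such that $u_{a_j}$ is defined near the support of $\theta_j$ and
\[
g-Bu_{a_j}\geq c'(x-a_j)^{2k}\quad\text{on }X\cap\operatorname{supp}\theta_j .
\]
The smooth map $\varphi:=\sum_j\theta_ju_{a_j}$ then satisfies $g-B\varphi\geq2h$ on $X$, provided $c$ is small.

By Hermite interpolation, $\varphi=u_0+h\xi$ with $u_0$ polynomial and $\xi$ continuous on $X$. Choose a polynomial vector $\tilde\xi$ such that all entries of $B(\xi-\tilde\xi)$ have absolute value at most $1$ on $X$. Then $u:=u_0+h\tilde\xi$ has the required property.
\end{proof}

\begin{lemma}\label{lem:infinity}
Suppose that the hypothesis of Lemma~\ref{lem:glue} holds on every compact interval. Suppose also that some polynomial vector $v$ makes all entries of $Bv$ negative for large $\abs x$. Then $Bu\leq g$ on $\R$ for some polynomial vector $u$.
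\end{lemma}

\begin{proof}
Choose $R>0$ with $Bv<0$ for $\abs x\geq R$. Take $u$ and $h$ from Lemma~\ref{lem:glue} with $X=[-2R,2R]$. Let $h_0$ be the product of the factors $(x-a_j)^{2k}$ with $\abs{a_j}\leq R$, and consider
\[
u_\ell:=u+\Bigl(\frac{2x}{3R}\Bigr)^{2\ell}h_0v .
\]
We check that $Bu_\ell\leq g$ for large $\ell$.
\begin{itemize}
\item For $\abs x\leq R$ we have $h_0\leq Ch$, so the added term changes the slack by at most $C'(2/3)^{2\ell}h\leq h$.
\item For $R\leq\abs x\leq2R$, the added term does not decrease the slack.
\item For $\abs x\geq2R$, the entries of $-h_0Bv$ are bounded below by a positive constant, and $\abs{2x/3R}\geq4/3$. The added term thus dominates the fixed polynomial vector $g-Bu$.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:line}}

Let $d\geq1$ bound the degrees of $A$ and $f$, and put $\gamma=(M+1)d$. For $Z\subseteq\set{1,\ldots,N}$, let $Z'$ be its complement. From the Smith normal form of $A_Z$ over $\Q[x]$ we compute the following data.
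\begin{itemize}
\item A polynomial matrix $K$ whose columns form a basis of the kernel of $A_Z$, both over $\R[x]$ and over $\R(x)$.
\item An integer $d_Z$ such that, for every $F\in\R[x]^M$, there is $F_*\in\R[x]^M$ with $A_ZF_*=A_ZF$ and $\deg F_*\leq\deg(A_ZF)+d_Z$.
\end{itemize}
Put $B:=A_{Z'}K$. We call $Z$ \emph{feasible} if it satisfies two conditions.
\begin{enumerate}[(i)]
\item Some vector $v$ of rational functions makes all entries of $Bv$ negative for large $\abs x$.
\item There is $F_*\in\R[x]^M$ of degree at most $d+N\gamma+d_Z$ such that $A_ZF_*\leq f_Z$ on $\R$ and, for every $a\in\R$, the vector
\[
f_{Z'}-A_{Z'}F_*-Bu
\]
is definite in $\R[[x-a]]$ for some power series $u$.
\end{enumerate}

Feasibility is decidable. In (ii), Lemma~\ref{lem:witness} allows us to restrict $u$ to polynomials of a computable degree, independent of $a$ and $F_*$. For (i), put $\widetilde B(t)=t^{2d'}B(1/t)$, where $d'\geq0$ bounds the degree of $B$. Multiplying $v(1/t)$ by an even power of $t$, we see that (i) implies that $-\widetilde Bu$ is definite for some power series $u$. By Lemma~\ref{lem:witness}, $u$ can be taken to be a polynomial of computable degree. Conversely, any such polynomial gives (i) with $v(x)=u(1/x)$. So (i) and (ii) are equivalent to explicit first-order sentences about the real field, and Tarski's algorithm~\cite{BPR} decides them.

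It remains to show that a polynomial solution exists if and only if some $Z$ is feasible.

\begin{proof}[Proof of necessity]
Let $F$ be a polynomial solution and put $\sigma:=f-AF$. One of the $N+1$ intervals $(e,e+\gamma]$, with $e=d,d+\gamma,\ldots,d+N\gamma$, contains none of the degrees of the $\sigma_i$. Fix that $e$ and let $Z:=\set{i:\deg\sigma_i\leq e}$. Then $\deg(A_ZF)\leq e$.

By Cramer's rule, there is a rational vector $\zeta$ with $A_Z\zeta=A_ZF$ and $\deg\zeta\leq e+(M-1)d$. Write $F-\zeta=Kv$. For $i\in Z'$,
\[
A_iKv=f_i-\sigma_i-A_i\zeta,
\]
and the degrees of $f_i$ and $A_i\zeta$ are at most $e+\gamma<\deg\sigma_i$. Since $\sigma_i$ is nonnegative and nonzero, (i) follows.

For (ii), choose $F_*$ of degree at most $e+d_Z$ with $A_ZF_*=A_ZF$, and write $F=F_*+Ku$. The vector in (ii) is then $\sigma_{Z'}$. Its entries are nonzero nonnegative polynomials, so it is definite at every $a$.
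\end{proof}

\begin{proof}[Proof of sufficiency]
Let $Z$ be feasible and put $g:=f_{Z'}-A_{Z'}F_*$. By Lemma~\ref{lem:witness}, the local solutions in (ii) may be taken to be polynomials. Multiplying by the square of a common denominator, we may also take $v$ in (i) to be a polynomial. Lemma~\ref{lem:infinity} gives a polynomial vector $u$ with $Bu\leq g$ on $\R$. Then $F:=F_*+Ku$ satisfies the rows in $Z'$. It satisfies the rows in $Z$ because $A_ZF=A_ZF_*$.
\end{proof}

\section{Semimodules of admissible polynomial forcings}\label{sect:generators}

We now prove Theorem~\ref{thm:generation}. Let $I$ be a regular interval for the polynomial matrix $A$. We use two facts from~\cite[Propositions~2.4 and~2.6]{JLb}.
\begin{itemize}
\item There is a polynomial matrix $D$ such that, for $x\in I$ and $p\in\R^N$, the system $A(x)v\leq p$ is solvable if and only if $D(x)p\geq0$. (The elimination produces rational coefficients without poles on $I$, and we clear the denominators by squares.)
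\item If $f$ is Nash on $I$ and $Df\geq0$ on $I$, then $AF\leq f$ has a Nash solution on $I$.
\end{itemize}
In particular, for every $m$,
\begin{equation}\label{eq:cone}
\cone=\set{f\in\R[x]^N:Df\geq0\text{ on }I}.
\end{equation}

\subsection{Bounded intervals}

Assume that $I$ is bounded. We first find generators near each point of $\bar I$, and then glue.

Let $\cO$ be the ring of rational functions without a pole at $0$. We order $\R(x)$ by the sign for small $x>0$, and write $\cO_+$ for the nonnegative elements of $\cO$. Every element of $\R(x)$ between $0$ and $1$ belongs to $\cO_+$. The next proof uses the proportional splitting of Nagel and Rudin, as in~\cite[Proposition~2.3]{JLb}.

\begin{lemma}\label{lem:valuation}
For any matrix $B$ over $\cO$ with $l$ columns, the set $\set{\lambda\in\cO_+^l:B\lambda=0}$ is a finitely generated semimodule over $\cO_+$.
\end{lemma}

\begin{proof}
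It suffices to treat one equation $\sum_kb_k\lambda_k=0$. Indeed, we can then parametrize its solutions by their generators, substitute into the next equation, and repeat.

Let $i$ run over the indices with $b_i>0$, and $j$ over those with $b_j<0$. We claim that the solutions are generated by the coordinate vectors $e_k$ with $b_k=0$, together with
\[
e_{ij}:=\min(b_i,\abs{b_j})\Bigl(\frac{e_i}{b_i}+\frac{e_j}{\abs{b_j}}\Bigr)\in\cO_+^l .
\]
Given a solution $\lambda$, put $S:=\sum_ib_i\lambda_i=\sum_j\abs{b_j}\lambda_j$. If $S=0$, all $\lambda_i$ and $\lambda_j$ vanish. Otherwise set $t_{ij}:=b_i\lambda_i\abs{b_j}\lambda_j/S$. Since $b_i\lambda_i/S$ and $\abs{b_j}\lambda_j/S$ lie between $0$ and $1$, both $t_{ij}/b_i$ and $t_{ij}/\abs{b_j}$ belong to $\cO_+$. The claim now follows from
\[
\lambda=\sum_{i,j}\frac{t_{ij}}{\min(b_i,\abs{b_j})}\,e_{ij}+\sum_{b_k=0}\lambda_ke_k .\qedhere
\]
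\end{proof}

\begin{lemma}\label{lem:local generators}
There is a finite set $\cG\subset\cone$ with the following property. For all $f\in\cone$ and $a\in\bar I$,
\begin{equation}\label{eq:local rep}
f=\sum_{g\in\cG}\lambda_g\,g ,
\end{equation}
where the $\lambda_g$ are analytic germs at $a$ that are nonnegative on $\bar I$ near $a$.
\end{lemma}

\begin{proof}
Let $E:=(A\mid-A\mid\mathrm{Id}_N)$, a matrix with $l=2M+N$ columns. These columns belong to $\cone$, and we put them in $\cG$. They suffice for $a\in I$. To see this, write $f=AF+\sigma$ with $F$ Nash and $\sigma\geq0$, and write each $F_j$ as a difference of two squares.

Now let $a$ be an endpoint. After an affine change of variable, $a=0$ is the left endpoint. Let $\gamma\geq0$ bound the degrees of the minors of $E$, and put
\[
\Lambda:=\set{\lambda\in x^{-\gamma}\cO_+^l:E\lambda\in\cO^N}.
\]
Every $f\in\cone$ equals $E\lambda$ for some $\lambda\in\Lambda$. Indeed, by Carath\'eodory's theorem, $f(x)$ is a nonnegative combination of linearly independent columns of $E(x)$ for each $x\in I$. One choice of columns, and of a nonvanishing maximal minor in them, works along a sequence $x\downarrow0$. Cramer's rule gives rational coefficients with poles of order at most $\gamma$ at $0$. They represent $f$ and are nonnegative along the sequence. Hence they represent $f$ identically and are nonnegative for small $x>0$.

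The semimodule $\Lambda$ is a linear image of the set of solutions of $E\mu=x^\gamma(\nu^+-\nu^-)$ with entries in $\cO_+$. By Lemma~\ref{lem:valuation}, it is finitely generated.

Let $\lambda$ be one of its generators. If $\lambda_k$ has no pole at $0$, put $\tilde\lambda_k=0$. Otherwise, let $\tilde\lambda_k$ be the sum of the terms of order at most $0$ in the Laurent expansion of $\lambda_k$, plus $Cx-1$. For large $C$, this function is positive on $I$. In both cases $\lambda_k-\tilde\lambda_k\in\cO_+$.

The entries of $E\tilde\lambda$ lie in $\cO\cap x^{-\gamma}\R[x]=\R[x]$. Since $\tilde\lambda\geq0$ on $I$, we get $E\tilde\lambda\in\cone$, and we add this vector to $\cG$. Then $E\lambda=E\tilde\lambda+E(\lambda-\tilde\lambda)$ is a combination of elements of $\cG$ with coefficients in $\cO_+$. Doing this for each generator and each endpoint proves the lemma.
\end{proof}

For a set $Z$ of rows of $D$, put $\cone_Z:=\set{f\in\cone:D_Zf\equiv0}$ and $\cG_Z:=\cG\cap\cone_Z$. Applying $D_Z$ to~\eqref{eq:local rep} produces sums of nonnegative terms. It follows that
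\begin{equation}\label{eq:face}
\text{if $f\in\cone_Z$, then $\lambda_g=0$ in~\eqref{eq:local rep} for all $g\notin\cG_Z$.}
\end{equation}

\begin{lemma}\label{lem:span}
After adding finitely many elements of $\cone$ to $\cG$, the $\R[x]$-module spanned by $\cG_Z$ contains $\cone_Z$ for every $Z$.
\end{lemma}

\begin{proof}
Fix $Z$. If $\cG_Z$ is empty, then $\cone_Z=\set0$ by~\eqref{eq:face}. Otherwise, let $\Gamma$ be the matrix whose columns are the elements of $\cG_Z$. Write its Smith normal form as $\Gamma=U\Delta V$, with nonzero diagonal entries $\delta_1,\ldots,\delta_l$. Factor $\delta_i=\delta_i'\delta_i''$, where all zeros of $\delta_i'$ lie in $\bar I$ and no zero of $\delta_i''$ does. Put $n_i:=\delta_i'Ue_i$.

If $f\in\cone_Z$, then~\eqref{eq:face} shows that the entries of $U^{-1}f$ beyond the $l$-th vanish. It also shows that the $i$-th entry vanishes at each point of $\bar I$ to at least the same order as $\delta_i$. Hence $f$ is a polynomial combination of the $n_i$.

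On the other hand, $n_i=\Gamma V^{-1}e_i/\delta_i''$ is a combination of the elements of $\cG_Z$ with coefficients that are bounded on $\bar I$. So $n_i+C\sum_{g\in\cG_Z}g\in\cone_Z$ for large $C$. We add these vectors to $\cG$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generation}(A)]
We show that the enlarged set $\cG$ generates $\cone$. Let $f\in\cone$ be nonzero, and let $Z$ be the set of all rows $\rho$ with $D_\rho f\equiv0$. Let $\Gamma$ be the matrix whose columns are the elements of $\cG_Z$. By Lemma~\ref{lem:span}, $f=\Gamma\mu_*$ for some polynomial vector $\mu_*$, whose entries may change sign.

Put $\varepsilon:=c\prod_{\rho\notin Z}D_\rho f$. This is a nonzero polynomial, nonnegative on $\bar I$ for $c>0$. Since $\bar I$ is compact, \eqref{eq:cone} shows that
\[
f-\varepsilon\sum_{g\in\cG_Z}g\in\cone_Z\quad\text{for small }c>0 .
\]
Apply~\eqref{eq:local rep} and~\eqref{eq:face} to this vector. For each $a\in\bar I$, we obtain an analytic germ $\lambda_a$ with $f=\Gamma\lambda_a$ and with all entries at least $\varepsilon$ on $\bar I$ near $a$. These entries are therefore positive at the nearby points of $\bar I\setminus\set a$.

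By the Smith normal form, there is a polynomial matrix $K$ with $\Gamma K=0$ whose columns generate the kernel of $\Gamma$ over the analytic germs at any point. Thus $\lambda_a=\mu_*+Ku_a$ with $u_a$ analytic. Lemma~\ref{lem:glue} gives a polynomial vector $u$ with $\mu:=\mu_*+Ku\geq0$ on $\bar I$. Since $f=\Gamma\mu$, the proof is complete.
\end{proof}

\begin{remark}\label{rem:effective}
The set $\cG$ was built from Fourier--Motzkin elimination, the explicit generators of Lemma~\ref{lem:valuation}, Smith normal forms, and constants found by sign tests. It can therefore be computed when the coefficients of $A$ and the endpoints of $I$ are real algebraic numbers.
\end{remark}

\subsection{Unbounded intervals}

The obstruction here is the one already seen in~\eqref{eq:first example}.

\begin{proof}[Proof of Theorem~\ref{thm:generation}(B)]
The matrix is constant, so every open interval is regular. After an affine change of variable, $I\supseteq[-1,\infty)$. By~\eqref{eq:cone}, the map
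\[
f\mapsto(f_1+f_3,\ f_2+f_4,\ f_1+f_4,\ f_2+f_3)
\]
identifies $\cone/\lin$ with $\mathfrak P:=\set{p\in\ring_+(I)^4:p_1+p_2=p_3+p_4}$. For $0<s<1$, this semimodule contains
\[
w_s:=\bigl(2s^2,\ 2x^2,\ (x-s)^2,\ (x+s)^2\bigr).
\]
Suppose $p\in\mathfrak P$ and $p\leq w_s$ on $I$. Since $I$ is unbounded, the degree of each entry of $p$ is at most that of the corresponding entry of $w_s$. The double zeros at $0$ and $\pm s$ are also inherited. Hence
\[
p=\bigl(c_1,\ c_2x^2,\ c_3(x-s)^2,\ c_4(x+s)^2\bigr),
\]
and the relation $p_1+p_2=p_3+p_4$ forces $p=c_3w_s$.

Now let $w_s=\sum_k\lambda_kg_k$ with $\lambda_k\in\ring_+(I)$ and $g_k\in\mathfrak P$. Some term $\lambda_kg_k$ is then a positive multiple of $w_s$. Its first entry is a nonzero constant, so $\lambda_k$ is constant and $g_k$ is proportional to $w_s$. The $w_s$ are pairwise nonproportional, so no finite set generates $\mathfrak P$.
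\end{proof}

\subsection{The plane, and two remaining questions}

Theorem~\ref{thm:plane} shows that the algebraic side of the univariate theory has no planar counterpart. The same is true of Theorem~\ref{thm:JL}. Linear criteria were excluded in~\cite{LO}, and the following example excludes nonlinear ones, for every $m$.

\begin{example}
Consider the single inequality $-y^2F\leq f_k$ on $\R^2$, where $f_k:=x^{2k+2}-2x^ky$ and $k\geq1$. On the curve $y=x^{k+2}$ it says $F\geq x^{-2}$, so there is no continuous solution. Nevertheless, at each point the $k$-jet of $f_k$ agrees with that of a polynomial forcing that has a polynomial solution.
\begin{itemize}
\item At the origin, take the forcing $0$.
\item At a point with $y\neq0$, take a suitable multiple of $y^2$.
\item At a point $(x,0)$ with $x\neq0$, we have $f_k>0$, so we may take a square.
\end{itemize}
Hence no pointwise condition on jets of a fixed order characterizes $C^m$ solvability, even for polynomial forcings.
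\end{example}

Our reductions rest on two unbounded strips, and for quadratic modules they use a third variable to keep the strips apart. They give no information about the following cases.

\begin{question}
\leavevmode
\begin{enumerate}[(A)]
\item Is polynomial solvability of~\eqref{eq:system} decidable when the inequalities are imposed only on a compact semialgebraic set? Is membership decidable in finitely generated Archimedean quadratic modules?
\item Is membership decidable in finitely generated quadratic modules of $\R[x,y]$? By~\cite{Augustin} and Theorem~\ref{thm:QM}, this is the only number of variables left open.
\end{enumerate}
\end{question}

\end{document}
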